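\documentclass[10pt]{article}
\usepackage[a4paper, margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ze}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\He}[1]{H^{#1}_{\rm even}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short construction of stationary splash singularities\\ for the two-fluid Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of C\'ordoba, Enciso and Grubic on stationary solutions of the two-fluid Euler equations whose interface touches itself. The interface and the vorticity density turn out to be $C^\infty$, and the upper density need not be small. The conditions at infinity force the upper fluid to be at rest, so no estimates near the cusps are required. What remains is a scalar equation, whose linearization at a Crapper wave is diagonalized by two Poisson kernels and a Blaschke product.
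\end{abstract}

\section{Introduction}

Two incompressible irrotational fluids, of constant densities $\rho_1$ and $\rho_2$, fill the open sets $\Omega_1$ above and $\Omega_2$ below a plane curve $\Gamma$. In a stationary flow, their velocities $v^j$ and pressures $p^j$ satisfy
\begin{subequations}\label{euler}
\begin{align}
\rho_j(v^j\cdot\nabla)v^j=-\nabla p^j-g\rho_je_2\quad&\text{in }\Omega_j,\label{e1}\\
\operatorname{div}v^j=0,\quad \operatorname{curl}v^j=0\quad&\text{in }\Omega_j,\label{e2}\\
v^j\cdot n=0\quad&\text{on }\Gamma,\label{e3}\\
p^1-p^2=-\si K\quad&\text{on }\Gamma.\label{e4}
\end{align}
\end{subequations}
The constants $g$ and $\si>0$ are the gravity and the surface tension, $n$ is the normal, and the curvature $K$ is positive on the crests. We look for flows of horizontal period $2\pi\la$ such that, with $Y$ the vertical coordinate,
\begin{equation}\label{inf}
v^1\to0\ \text{ as }Y\to+\infty,\qquad v^2\to(c,0)\ \text{ as }Y\to-\infty,
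\end{equation}
uniformly. The interface has a \emph{splash singularity} if it is a regular curve that touches itself at exactly one point per period.

With a single fluid, splash singularities can form in finite time, with or without surface tension \cite{CCFGG1,CCFGG2,CS1}. With two fluids they cannot form while the solution stays smooth \cite{FIL,CS2}. This leaves room for stationary ones, and C\'ordoba, Enciso and Grubic \cite[Theorem 1]{CEG19} state the following: given $\rho_2$, there is $\si>0$ such that, for all small $\rho_1>0$ and $g$, there is a stationary splash with $C^2$ interface and H\"older vorticity density. Their argument rests on weighted estimates for singular integrals in domains with cusps. We prove this statement in the following form, in which $q_0\approx1.52$ is an absolute constant.

\begin{theorem}\label{T.main}
Fix $\rho_2>0$ and any two of the three positive numbers $\si,\la,c$. There is $\delta>0$ such that, for all $\rho_1\geq0$ and $g\in\R$ with $|(\rho_2-\rho_1)g|<\delta$, the third number can be chosen so that \eqref{euler}--\eqref{inf} has a solution of period $2\pi\la$ with a splash singularity. The interface and its vorticity density are $C^\infty$. The third number is a $C^1$ function of $(\rho_2-\rho_1)g$, and $\si=q_0\rho_2\la c^2$ when this quantity vanishes.
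\end{theorem}

In particular, the single value $\si=q_0\rho_2$ works for all small $\rho_1$ and $g$. One may take the period to be $2\pi$, and then $c=1+O(g)$, or take $c=1$, and then the period is $2\pi+O(g)$. One may also take $\la=c=1$, and then $\si=q_0\rho_2+O(g)$.

There is one point at which this has to differ from \cite{CEG19}. Sections 2 and 5 of that paper normalize $\la=c=1$ and also keep $\si$ fixed, while perturbing the self-touching Crapper wave. We prove in the Appendix that no such perturbation exists when $(\rho_2-\rho_1)g\neq0$, so one of the three numbers must be allowed to move. We make no claim about solutions far from that wave.

The proof starts from the elementary observation that \eqref{e2}, \eqref{e3} and \eqref{inf} force $v^1\equiv0$ (see the Appendix). The upper fluid then exerts only a hydrostatic pressure, and we are left with a water wave under reduced gravity. The cusps, and the estimates that \cite{CEG19} develops with the evolution problem in mind, play no role.

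The closest earlier result on the reduced problem is the one-fluid splash of C\'ordoba, Enciso and Grubic \cite[Theorem 2]{CEG16}. It is obtained by perturbing Crapper's waves \cite{Cr} in the manner of Akers, Ambrose and Wright \cite{AAW} and then adjusting Crapper's parameter, and we keep this plan. That proof needs a Lyapunov--Schmidt reduction, an auxiliary conformal map that opens up the splash, and the nondegeneracy theorem of Okamoto and Sh\=oji \cite{OS1,OS2}, which comes from an analysis of recurrence relations for Fourier coefficients. We use none of these results. Our equation has index zero, as does the one of de Boeck \cite{dB}, and the univalence of the solution follows from the maximum principle. The main simplification is that the eigenfunctions of the linearized operator can be written down. Up to constants it is $|D|-|b'|$, with $b$ a Blaschke product, an operator familiar from half-harmonic maps \cite{LS,SWZ}. For a different complex-analytic proof of nondegeneracy in a related problem, see Hur and Wheeler \cite{HW}.

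In Section~\ref{S.setting} we reduce the problem to a scalar equation and recall Crapper's solutions. Section~\ref{S.inv} deals with the linearized operator, and Theorem~\ref{T.main} is proved in Section~\ref{S.proof}. The Appendix, on the choice of parameters, is not used in the proof.

\section{Formulation of the problem}\label{S.setting}

We identify $\R^2$ with $\C$. Let $\He k$ be the space of real, even, $2\pi$-periodic functions of class $H^k$. We write $\av{\cdot}$ for the mean over a period and $\Lambda=|D|$ for the operator $e^{in\al}\mapsto|n|e^{in\al}$.

A function $u=\sum_{n\geq0}u_n\cos n\al\in\He2$ has the holomorphic extension $f(w):=\sum_{n\ge0} u_ne^{-inw}$ to the lower half-plane $\C_-$. On the real line,
\[
f=u+i\theta,\qquad \theta\ \text{odd},\qquad \theta'=-\Lambda u .
\]
Let $z$ be a primitive of $e^f$, with boundary values $z(\al)=x(\al)+iy(\al)$. Then $z(w)-e^{u_0}w$ is bounded and periodic, so $\av{x'}=e^{u_0}>0$, and we can fix the constant of integration by
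\[
x(0)=0,\qquad \av{y\,x'}=0 .
\]
Note that $z(-\bar w)=-\overline{z(w)}$. Since $H^2$ is a Banach algebra, $y\in\He3$ and $x\in C^2([0,\pi])$ depend smoothly on $u$. The equation to be solved is a version of Levi-Civita's.

\begin{problem}\label{P}
Given $q>0$ and $\ga\in\R$, find $u\in\He2$ such that
\[
G(u;q,\ga):=q\Lambda u-\sinh u+\ga\, y\,e^{u}=0 .
\]
\end{problem}

Every solution is $C^\infty$, because $u\in H^k$ implies $\Lambda u\in H^k$ for $k\ge2$. As in \cite{AAW}, we test the equation against $\cos\theta$. We have $\av{\theta'\cos\theta}=0$, $\av{e^{\pm u}\cos\theta}=\re\av{e^{\pm f}}=e^{\pm u_0}$ and $\av{ye^u\cos\theta}=\av{yx'}=0$, so that
\begin{equation}\label{mean}
\av{G(u;q,\ga)\cos\theta}=-\sinh u_0\qquad\text{for all }u\in\He2 .
\end{equation}
Hence every solution has $u_0=0$, and therefore $z(w+2\pi)=z(w)+2\pi$ and $x(\pi)=\pi$.

The geometric condition that we will check is
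\begin{equation}\label{S}\tag{S}
\begin{gathered}
0<\theta<\pi\ \text{ and }\ 0\leq x<\pi\ \text{ on }(0,\pi),\\
x\text{ has exactly one zero }\al_*\text{ in }(0,\pi),\text{ and }x''(\al_*)>0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{L.euler}
Let $u$ be a solution of Problem~\ref{P} that satisfies \eqref{S}, and suppose that
\begin{equation}\label{scale}
\si=\rho_2\la c^2q,\qquad (\rho_2-\rho_1)g\la=\rho_2c^2\ga .
\end{equation}
Then $\Gamma:=\la z(\R)$ is the interface of a solution of \eqref{euler}--\eqref{inf} with a splash singularity and smooth vorticity density.
\end{lemma}

\begin{proof}
Consider the half-strip $R:=\{w\in\C_-:0<\re w<\pi\}$. On its vertical sides $f$ is real, and $\re z$ equals $0$ and $\pi$ respectively. By \eqref{S} and the maximum principle for bounded harmonic functions,
\[
0<\im f<\pi,\qquad 0<\re z<\pi\qquad\text{in }R .
\]
For distinct $w_1,w_2\in\overline R$, the quotient $(z(w_1)-z(w_2))/(w_1-w_2)$ is the average of $e^f$ over the segment joining them. It is positive if the segment lies on a vertical side, and has positive imaginary part otherwise. (This is the classical Noshiro--Warschawski argument.) So $z$ maps $\overline R$ injectively into the strip $0\le\re z\le\pi$. Apart from the vertical sides, only the point $\al_*$ is sent to the boundary of this strip.

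By reflection and periodicity, the only failures of injectivity of $z$ on $\overline{\C_-}$ are
\[
z(2\pi k-\al_*)=z(2\pi k+\al_*),\qquad k\in\mathbb Z .
\]
Since $x'(\al_*)=0<x''(\al_*)$, the two arcs meet there with a vertical tangent and quadratic contact. Thus $\Gamma$ is a smooth symmetric curve with one splash point per period. As $z(w)-w$ is bounded, $\la z$ maps $\C_-$ conformally onto the region $\Omega_2$ below $\Gamma$. We let $\Omega_1:=\C\setminus\overline{\Omega_2}$, which consists of an unbounded component and one bubble per period.

Now define
\[
v^1:=0,\quad p^1:=-\rho_1gY,\qquad
v^2(\la z(w)):=\frac{c}{\overline{z'(w)}},\quad p^2:=\frac{\rho_2}2\big(c^2-|v^2|^2\big)-\rho_2gY .
\]
The function $\overline{v^2}$ is holomorphic, and $v^2$ is tangent to $\Gamma$ and tends to $c$ at infinite depth. Together with Bernoulli's law, this gives \eqref{e1}--\eqref{e3} and \eqref{inf}. On $\Gamma$ we have $|v^2|=ce^{-u}$, $Y=\la y$ and $K=-\theta'/(\la e^{u})$, so \eqref{scale} yields
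\begin{equation}\label{jump}
p^1-p^2+\si K=\rho_2c^2e^{-u}\,G(u;q,\ga)=0 .
\end{equation}
Finally, the vorticity density $\omega=(v^2-v^1)\cdot\pa_\al(\la z)$ is the constant $\la c$.
\end{proof}

For $\ga=0$, Problem~\ref{P} has the explicit solutions found by Crapper \cite{Cr}. We verify this, since the same identities are needed below. For $0<A<1$ and $\ze:=e^{-i\al}$, put
\[
h:=\frac{1-A\ze}{1+A\ze},\qquad u_A:=2\log|h|,\qquad q=q_A:=\frac{1+A^2}{1-A^2}>1,
\]
and introduce the Poisson kernels
\[
P:=\re h=\frac{1-A^2}{|1+A\ze|^2},\qquad Q:=\re h^{-1}=\frac{1-A^2}{|1-A\ze|^2}.
\]
Then $e^{u_A}=|h|^2=P/Q$ and $P^{-1}+Q^{-1}=2q$, whence
\begin{equation}\label{id1}
P+Q=2qPQ,\qquad e^{u_A}=2qP-1,\qquad e^{-u_A}=2qQ-1 .
\end{equation}
On holomorphic functions of $\ze$ in the disk, $\Lambda$ acts as $\ze\pa_\ze$, and $2\ze\pa_\ze h^{\pm1}=h^{\pm2}-1$. Taking real parts and using $\re h^2=2P^2-|h|^2$ and its analogue for $h^{-1}$, we obtain
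\begin{equation}\label{id2}
\Lambda u_A=P-Q,\qquad \Lambda P=P^2-qP,\qquad \Lambda Q=Q^2-qQ .
\end{equation}
Thus $q\Lambda u_A=\sinh u_A$, that is, $G(u_A;q_A,0)=0$. The corresponding curve has $z_A'=h^2$, so $z_A=\al+2ih+\text{const}$ and
\begin{equation}\label{crap}
\theta_A=2\arctan\frac{2A\sin\al}{1-A^2},\qquad
x_A=\al-2\im h=\al-\frac{4A\sin\al}{1+A^2+2A\cos\al}.
\end{equation}

\section{Invertibility of the linearized operator}\label{S.inv}

By \eqref{id1}, the derivative of $G$ with respect to $u$ at a Crapper wave is
\[
L:=q\Lambda-\cosh u_A=q(\Lambda-P-Q)+1 .
\]

\begin{proposition}\label{P.inv}
For $0<A<1$, the operator $L:\He2\to\He1$ is an isomorphism.
\end{proposition}

\begin{proof}
As $L$ is a compact perturbation of the isomorphism $q\Lambda+1$, it suffices to prove that it is injective. The Blaschke product
\[
b(\ze):=\frac{\ze^2-A^2}{1-A^2\ze^2}
\]
satisfies $\ze\pa_\ze b=(P+Q)b$ on the unit circle. This and \eqref{id1}--\eqref{id2} give
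\begin{equation}\label{eig}
\begin{gathered}
L(b\ze^k)=(qk+1)\,b\ze^k\qquad(k=0,1,2,\dots),\\
L(P+Q)=-q^2(P+Q),\qquad L(P-Q)=(1-q^2)(P-Q).
\end{gathered}
\end{equation}
None of these eigenvalues is zero, and $L$ is symmetric. So if $\varphi\in\He2$ and $L\varphi=0$, then $\av{\varphi\, b\ze^k}=\av{\varphi P}=\av{\varphi Q}=0$. Since $\im h^{\pm1}$ is odd, we also have $\av{\varphi h^{\pm1}}=0$.

Let $n\geq0$. Because $h(A)=1/q$, $h(-A)=q$ and $q>1$, there are constants $\mu_\pm$ such that $\ze^n-\mu_+h-\mu_-h^{-1}$ vanishes at $\ze=\pm A$. This function is then $b$ times a power series that converges uniformly on the closed disk. Hence $\av{\varphi\ze^n}=0$ for all $n\geq0$, and $\varphi=0$ because it is real.
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

We first locate the Crapper wave that satisfies \eqref{S}. By \eqref{crap}, on $(0,\pi)$ we have $0<\theta_A<\pi$, $x_A<\al$ and
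\begin{equation}\label{dA}
\pa_Ax_A=-\frac{4(1-A^2)\sin\al}{(1+A^2+2A\cos\al)^2}<0 .
\end{equation}
The minimum of $x_A(\al)/\al$ over $[0,\pi]$ is continuous in $A$. It is positive for small $A$ and negative for $A=\frac12$, since $x_{1/2}(\frac\pi2)=\frac\pi2-\frac85$. Let $A_0$ be a value at which it vanishes, and set $q_0:=q_{A_0}$. The quotient is positive at both endpoints, so $x_{A_0}$ is nonnegative and has a zero $\al_0\in(0,\pi)$.

Any such zero is a critical point, and by Rolle's theorem it is preceded by another one. But $x_{A_0}'=e^{u_{A_0}}\cos\theta_{A_0}$ vanishes only where $\sin\al=(1-A_0^2)/(2A_0)$. So $\al_0$ is the larger of the two roots of this equation in $(0,\pi)$. In particular it is the only zero, $\al_0>\pi/2$, and $x_{A_0}''(\al_0)=-(e^{u_{A_0}}\theta_{A_0}')(\al_0)>0$. This proves \eqref{S} for $u_{A_0}$.

\begin{proposition}\label{P.branch}
There is a $C^1$ function $q_*(\ga)$, defined for small $|\ga|$ and with $q_*(0)=q_0$, such that Problem~\ref{P} with $q=q_*(\ga)$ has a solution satisfying \eqref{S}.
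\end{proposition}

\begin{proof}
By Proposition~\ref{P.inv} and the implicit function theorem, for $(A,\ga)$ near $(A_0,0)$ the equation $G(u;q_A,\ga)=0$ has a unique solution $u(A,\ga)$ near $u_{A_0}$. It depends smoothly on $(A,\ga)$, and $u(A,0)=u_A$. Let $x(\al;A,\ga)$ be the corresponding function $x$, and consider the two equations
\begin{equation}\label{contact}
x(\al;A,\ga)=0,\qquad x'(\al;A,\ga)=0 .
\end{equation}
They hold at $(\al_0;A_0,0)$, where their Jacobian with respect to $(\al,A)$ is $-x''\,\pa_Ax\neq0$ by \eqref{dA}. Hence they have a locally unique $C^1$ solution $(\al_*(\ga),A(\ga))$. We set $q_*(\ga):=q_{A(\ga)}$ and take the solution $u(A(\ga),\ga)$.

As $\ga\to0$, we have $\theta\to\theta_{A_0}$ in $C^1$ and $x\to x_{A_0}$ in $C^2$, while $\theta(0)=\theta(\pi)=x(0)=0$ and $x(\pi)=\pi$ throughout. The inequalities in \eqref{S} persist near $0$ and $\pi$, because $\theta_{A_0}'$ and $x_{A_0}'$ do not vanish there. Near $\al_0$ we have $x''>0$, so \eqref{contact} shows that $x>0$ there except at $\al_*(\ga)$. All the remaining inequalities are strict on compact sets, and so they persist too.
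\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
By Lemma~\ref{L.euler} and Proposition~\ref{P.branch}, we only have to solve \eqref{scale} with $q=q_*(\ga)$. Put $\hat g:=(\rho_2-\rho_1)g$. According to whether $(\si,\la)$, $(\si,c)$ or $(\la,c)$ is given, eliminating the third number leaves
\[
\frac{\ga}{q_*(\ga)}=\frac{\la^2\hat g}{\si},\qquad
\ga\,q_*(\ga)=\frac{\si\hat g}{\rho_2^2c^4},\qquad\text{or}\qquad
\ga=\frac{\la\hat g}{\rho_2c^2}.
\]
Each left-hand side vanishes at $\ga=0$ and has nonzero derivative there. This determines $\ga$ as a $C^1$ function of $\hat g$ for small $|\hat g|$, and the first equation in \eqref{scale} then gives the third number.
\end{proof}

\appendix
\section{Appendix: one parameter has to move}

Here we show that $\si$, $\la$ and $c$ cannot all be frozen. (In \cite[Section 5]{CEG19} the contact conditions are imposed by restricting an injective linear operator to a proper subspace of finite codimension. This enlarges its cokernel, which is there taken to remain one-dimensional.)

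Consider a symmetric solution of \eqref{euler}--\eqref{inf} with $\la=c=1$ and a splash on the axis of symmetry, whose velocities are continuous up to the boundary. As in \cite[Section 2]{CEG19}, we parametrize the interface by the potential of the lower fluid. Up to a vertical translation it is then the curve $z$ of Section~\ref{S.setting}, for an even function $u$ with $u_0=0$. Let $q:=\si/\rho_2$ and $\ga:=(\rho_2-\rho_1)g/\rho_2$.

\begin{proposition}
If $(u,q,\ga)$ is close enough to $(u_{A_0},q_0,0)$ in $\He2\times\R^2$, then $q=q_*(\ga)$. Moreover, $q_*'(0)<0$. In particular, $q=q_0$ forces $\ga=0$.
\end{proposition}

\begin{proof}
On each component of $\Omega_1$, the field $v^1$ has a harmonic stream function that vanishes on the boundary. In the bubbles it is zero by the maximum principle. In the unbounded component it is periodic and $o(Y)$, so comparison with $\pm\varepsilon(Y-\min_\Gamma Y)$ shows that it is zero there too. Thus $v^1\equiv0$, and $p^1+\rho_1gY$ is constant on each component.

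The computation \eqref{jump} now gives $G(u;q,\ga)=\kappa e^u$, with $\kappa$ constant on the boundary of each component. By continuity $\kappa$ is a single constant, and $\kappa=0$ by \eqref{mean}. The splash gives a solution of $x=x'=0$ in $(0,\pi)$, which must be near $\al_0$. The two uniqueness statements in the proof of Proposition~\ref{P.branch} then yield $q=q_*(\ga)$.

From now on $A=A_0$ and $q=q_0$, and a dot denotes $\pa_\ga$ at $\ga=0$ with $A$ fixed. By \eqref{dA} and \eqref{contact}, $q_*'(0)$ has the sign of $\dot x(\al_0)$, which we now compute.

Since $P$ is the Poisson kernel at $-A$, we have $\av{Px_A'}=h(-A)^2=q^2$, so $y_A=2(P-q^2)$. Hence
\[
L\dot u=-y_Ae^{u_A}=-4q\Lambda P+(4q^3-4q^2+2)P-2q^2 .
\]
Put $t:=-A\ze$, so that $h=(1+t)/(1-t)$, and let
\[
B:=(q+1)^2A^2b=\frac{(q+1)^2t^2-(q-1)^2}{1-t^2}=\frac{4q}{1-t^2}-(q+1)^2 .
\]
Partial fractions give $4\re\frac{Bt}{1-t}=4q\Lambda P+2q(P-Q)-2(q+1)^2(P-1)$. Moreover, $L(P+Q-2)=-q(q-2)(P+Q)-2$. Therefore
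\[
L\dot u=-4\re\sum_{k\geq1}Bt^k+q^2(2q-3)(P-Q)-(2q+1)L(P+Q-2).
\]
We invert this by \eqref{eig}, using $P-Q=\re\frac{4t}{1-t^2}$ and $P+Q-2=\re\frac{4t^2}{1-t^2}$. The result is $\dot f=-\frac{4t}{1-t^2}\sum_{k\geq0}a_kt^k$, where
\begin{gather*}
a_0=\frac{q^2(2q-3)}{q^2-1}-\frac{(q-1)^2}{q+1},\qquad a_1=2q+1-\frac{(q-1)^2}{2q+1},\\
a_k=\frac{(q+1)^2}{q(k-1)+1}-\frac{(q-1)^2}{q(k+1)+1}\qquad(k\geq2).
\end{gather*}
Since $d\al=i\,dt/t$, setting $t_0:=Ae^{i(\pi-\al_0)}$ we obtain
\[
\dot x(\al_0)=\re\int_0^{\al_0}h^2\dot f\,d\al=4\sum_{k\geq0}a_kI_k,\qquad
I_k:=\im\int_0^{t_0}\frac{t^k(1+t)}{(1-t)^3}\,dt .
\]
The path may start at $0$ rather than $-A$ because the integrand is real on the real axis.

At $\al_0$ we have $\arg h=\pi/4$ and $x_A=0$, so $h=r(1+i)$ with $r:=\al_0/2$. Then \eqref{id1} gives $q=r+1/(2r)$, and comparing arguments in $t_0=(h-1)/(h+1)$ gives
\[
\cot\al_0+\al_0/2-1/\al_0=0 .
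\]
The left-hand side is decreasing on $(\pi/2,\pi)$, positive at $2$ and negative at $2.1$. Hence $1<r<1.05$, $1.5<q<1.527$ and $A<0.46$. It follows that
\[
a_0<1.8\cdot0.054-0.1<0,\qquad a_1>3.9,\qquad a_2>2.4,\qquad 0<a_k<1.6\quad(k\geq3).
\]

The substitution $m=1/(1-t)$ turns the integrand of $I_k$ into $(1-1/m)^k(2m-1)\,dm$, with $m$ running from $1$ to $(1+r+ir)/2$. Writing $\beta:=\arctan\frac r{1+r}$, which is at most $0.464+\frac{r-1}5$, we find
\[
I_0=\frac{r^2}2>0,\qquad I_1=\frac{r^2}2-r+\beta<-0.02,\qquad I_2=\frac{r^2}2-2r+4\beta-\frac1{q+1}<-0.03 .
\]
On the segment $[0,t_0]$ we have $|1-t|\geq\sin\al_0>0.86$, so
\[
\sum_{k\geq3}|I_k|\leq\frac{1.46}{0.86^3}\cdot\frac{A^4}{4(1-A)}<0.05 .
\]
Altogether, $\sum_k a_kI_k<-3.9\cdot0.02-2.4\cdot0.03+1.6\cdot0.05<0$.
\end{proof}

\end{document}
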